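\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Lc}{L}
\DeclareMathOperator{\Rc}{R}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title[Laws, Engel elements and actions of linear growth]
{Laws and Engel elements in groups acting with linear growth}
\author{Claude}
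\date{Autonomous unpublished manuscript}

\begin{abstract}
We study groups that satisfy a law and act faithfully with Schreier graphs of linear growth.
We prove that an infinite finitely generated group of this kind virtually maps onto $\Z$, and that its finite residual is locally finite.
The law is arbitrary, and no residual or solubility hypothesis is needed.
The first conclusion also holds for every finitely generated group that satisfies a law and has a Schreier graph quasi-isometric to $\Z^d$.
In the case of linear growth, we deduce that the left Engel elements form the Hirsch--Plotkin radical and that the right Engel elements form a subgroup.
In particular, $n$-Engel subgroups of the wobbling group of $\Z$, or of the topological full group of a Cantor system, are locally nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

Many of the best known infinite finitely generated periodic groups act on graphs that look like a line.
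The first Grigorchuk group $\mathfrak{G}$ does so on the boundary of the binary tree, and it embeds in the topological full group of a minimal subshift \cite{MB}.
Such full groups are amenable \cite{JM}, and their subgroups include the simple periodic groups of intermediate growth of Nekrashevych \cite{Nek}.
Actions on lines thus extend the constructions of branch group theory well beyond residually finite groups.
Our aim is to find out whether they can also produce exotic groups that satisfy a law, and especially an Engel law.

Let $G$ be a group with a finite generating set $S$, and let $X$ be a $G$-set.
The \emph{Schreier graph} of $X$ joins $x$ to $sx$ for all $x\in X$ and $s\in S$, and we write $B(x,r)$ for its closed balls.
We say that the action has \emph{growth of degree at most $d$} if there is a constant $C$ such that
\begin{equation}
\label{growth}
|B(x,r)|\le Cr^d
\qquad
\text{for all $x\in X$ and $r\ge 1$.}
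\end{equation}
This does not depend on $S$.
For $d=1$ we speak of \emph{linear growth}, and an arbitrary group acts with linear growth if all of its finitely generated subgroups do.
The main examples are the \emph{wobbling group} $W(\Z)$, which consists of the permutations $g$ of $\Z$ for which $|g(n)-n|$ is bounded, and the \emph{topological full group} of a homeomorphism of the Cantor set, which consists of the homeomorphisms that are locally powers of the given one.
Only the orbits are required to be small: $W(\Z)$, for instance, contains non-abelian free groups.

Put $[g,_0x]=g$ and $[g,_nx]=[[g,_{n-1}x],x]$.
An element $x\in G$ is \emph{left Engel} if for every $g\in G$ there is an $n$ with $[g,_nx]=1$, and \emph{right Engel} if for every $g\in G$ there is an $n$ with $[x,_ng]=1$.
We denote the sets of these elements by $\Lc(G)$ and $\Rc(G)$, and we add the word \emph{bounded} when $n$ can be chosen independently of $g$.
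The group is \emph{Engel} if $\Lc(G)=G$, and \emph{$n$-Engel} if it satisfies the law $[g,_nx]=1$.
A central problem of Engel theory is to decide when $\Lc(G)$ and $\Rc(G)$ are subgroups, and when $\Lc(G)$ is the Hirsch--Plotkin radical \cite[Section 12.3]{Rob}.
A law is not enough for this, because of the infinite Burnside groups of $2$-power exponent, and Sozutov \cite{Soz} has shown that even the bounded left Engel elements of a group may fail to form a subgroup.
Linear growth is not enough either, since $\Lc(\mathfrak{G})$ is not a subgroup by a theorem of Bartholdi \cite{Bar}.

Let us recall what is known under additional hypotheses.
Residually finite $n$-Engel groups are locally nilpotent by a theorem of Wilson \cite{Wil}, which Shumyatsky, Tortora and Tota \cite{STT} extended to residually finite Engel groups with any law.
Zelmanov \cite{Zel} proved that periodic residually-$p$ groups with a law are locally finite.
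Ab\'ert \cite{Abe} showed that a permutation group satisfies no law if the pointwise stabilizer of each finite set moves all other points, and this applies to weakly branch groups.
Fern\'andez-Alcober, Noce and Tracey \cite{FNT} proved that weakly branch groups do not even contain non-trivial bounded left Engel elements, and they identified boundedness as the feature that such groups cannot provide in problems of Burnside and Engel type.
Their paper is the starting point of the present one.
Finally, Le Boudec and Matte Bon \cite{LBMB} have studied the growth of actions of soluble groups.

An arbitrary subgroup of $W(\Z)$ need not have any non-trivial finite quotients, and its point stabilizers need not have Ab\'ert's property.
Our first result shows that a law nevertheless imposes strong restrictions.

\begin{theorem}
\label{thmA}
Let $G$ be a finitely generated group that acts faithfully with linear growth and satisfies a law.
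Then:
\begin{enumerate}
\item If $G$ is infinite, then a subgroup of finite index of $G$ maps onto $\Z$.
\item The finite residual of $G$ is locally finite.
\end{enumerate}
\end{theorem}

The infinite dihedral group shows that one has to pass to a subgroup in (i).
The group $A_5\wr\Z$, acting on $\{1,\dots,5\}\times\Z$, shows that the finite residual can be infinite.

Part (i) has a version in every dimension.
We say that $X$ \emph{contains $d$-cubes} if there is a constant $\lambda$ such that, for every $L$, the set $\{0,\dots,L\}^d$ with the $\ell^1$-metric has a $\lambda$-bi-Lipschitz embedding in the Schreier graph of $X$.

\begin{theorem}
\label{thmB}
Let $G$ be a finitely generated group that satisfies a law, and let $d\ge1$.
If some $G$-set has growth of degree at most $d$ and contains $d$-cubes, then a subgroup of finite index of $G$ maps onto $\Z$.
This applies in particular if $G$ has a Schreier graph that is quasi-isometric to $\Z^d$.
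\end{theorem}

Our proof needs the dimension of the cubes to match the degree of growth, and we have not been able to remove this condition.

\begin{question}
Does part \textup{(i)} of Theorem \ref{thmA} hold, for an arbitrary law, for all actions of polynomial growth?
\end{question}

Next we turn to Engel elements.
The two hypotheses that were insufficient separately turn out to be sufficient together.

\begin{theorem}
\label{thmC}
Let $G$ be a group that acts faithfully with linear growth and satisfies a law.
Then:
\begin{enumerate}
\item Any finitely many left Engel elements of $G$ generate a nilpotent group with finite derived subgroup. In particular, $\Lc(G)$ is the Hirsch--Plotkin radical of $G$.
\item $\Rc(G)$ is a subgroup of $G$.
\end{enumerate}
\end{theorem}

Since weakly branch groups satisfy no law, this theorem does not bear on the questions about their unbounded Engel elements that are posed in \cite{FNT}.
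The result of that paper on bounded Engel elements suggests the following problem, which we also leave open.

\begin{question}
Let $G$ act faithfully with linear growth, but without any law being assumed.
Do the bounded left Engel elements of $G$ lie in its Hirsch--Plotkin radical?
\end{question}

For the groups that motivated this work we obtain the following consequences.

\begin{corollary}
\label{corD}
Let $G$ be a subgroup of $W(\Z)$, or of the topological full group of a homeomorphism of the Cantor set.
Then:
\begin{enumerate}
\item If $G$ is $n$-Engel, or more generally is an Engel group with a law, then $G$ is locally nilpotent.
\item If $G$ is infinite and finitely generated, and is either periodic or simple, then $G$ satisfies no law.
\end{enumerate}
\end{corollary}

The proofs use neither Lie methods nor the solution of the Restricted Burnside Problem, and they are arranged as follows.
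In Section \ref{sec:systems} we pass to a random limit of the Schreier graph and equip it with harmonic coordinates.
Either these give a finite-dimensional representation of $G$, as in Kleiner's proof of Gromov's theorem \cite{Kle}, or the coordinates of random points are linearly independent functions on $G$.
In Section \ref{sec:tuples} we show that in the second case most orbits of $G$ on $k$-tuples have positive density.
This is the key step, and it rests on the discrete Aleksandrov maximum principle of Lawler \cite{Law} and of Kuo and Trudinger \cite{KT}.
Positive density is a sufficient substitute for the hypothesis in Ab\'ert's argument, and this yields Theorems \ref{thmA} and \ref{thmB} in Section \ref{sec:laws}.
Theorem \ref{thmC} and Corollary \ref{corD} are proved in Section \ref{sec:engel}.

\vspace{8pt}

\noindent
\textit{Notation and terminology.}
Groups act on the left.
A \emph{law} is a non-trivial element of a free group all of whose values in $G$ are trivial.
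The \emph{finite residual} of $G$ is the intersection of its subgroups of finite index.
Generating sets $S$ are finite and symmetric, and contain $1$.
We write $g_t=s_t\cdots s_1$ for the random walk, where the $s_i$ are independent and uniform in $S$.
A function $f$ on a $G$-set is \emph{harmonic} at $x$ if $\Delta f(x)=\sum_{s\in S}(f(sx)-f(x))$ is zero.
The spaces $\R^m$ carry the Euclidean norm.

\section{Schreier graphs and harmonic systems}
\label{sec:systems}

In this section and the next one, $G$ is a group with a fixed generating set $S$.
We first introduce the object on which all of our arguments are based, and construct it in the two situations that we need.
Then we establish its basic properties.

\begin{Definition}
A \emph{$d$-dimensional harmonic system} for $G$ consists of an ergodic measure-preserving action of $G$ on a standard probability space $(Z,\mu)$, a measurable family $(K_z)_{z\in Z}$ of subgroups of $G$, and a map $c\colon G\times Z\to\R^d$ with $c(g,\cdot)$ square integrable for all $g$.
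The following must hold after an invariant null set has been discarded.
\begin{enumerate}
\item[(H1)] The subgroup $K_z$ fixes $z$, we have $K_{gz}=gK_zg^{-1}$, and the $G$-sets $X_z=G/K_z$ satisfy \eqref{growth} with a common constant $C$.
\item[(H2)] We have $c(gu,z)=c(g,uz)+c(u,z)$ for $g,u\in G$, as well as $c(k,z)=0$ for $k\in K_z$, and $\sum_{s\in S}c(s,z)=0$.
\item[(H3)] The $d$ coordinates of $c(\cdot,z)$ are linearly independent functions on $G$.
\item[(H4)] There are $\alpha>0$ and a set $Z_1\subseteq Z$ of positive measure such that $|B_z(r)|\ge\alpha r^d$ for all $z\in Z_1$ and $r\ge 1$.
\end{enumerate}
Here $B_z(r)$ is the ball of radius $r$ around the base point $o=K_z$ of $X_z$.
\end{Definition}

For $x=uK_z\in X_z$ we put $|x|=\dist(o,x)$, $\bar x=uz$ and $h_z(x)=c(u,z)$.
These are well defined, $h_z$ is harmonic on $X_z$, and
\begin{equation}
\label{increment}
h_z(gx)-h_z(x)=c(g,\bar x).
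\end{equation}

Both constructions take place in the following space.
Given $d$, $C$ and $\lambda$, let $\ZZ$ be the set of pairs $z=(K_z,\Phi_z)$, where $K_z$ is a subgroup such that $G/K_z$ satisfies \eqref{growth}, and $\Phi_z\colon G/K_z\to\R^d$ vanishes at the base point and has $\lambda$-Lipschitz coordinates.
We also regard $\Phi_z$ as a function on $G$.
Then $\ZZ$ is a compact subset of $\{0,1\}^G\times(\R^d)^G$, on which $G$ acts continuously by
\[
K_{uz}=uK_zu^{-1},
\qquad
\Phi_{uz}(g)=\Phi_z(gu)-\Phi_z(u).
\]
Condition (H1) holds on $\ZZ$, and $(g,z)\mapsto\Phi_z(g)$ satisfies the first two identities in (H2).
If a $G$-set $X$ satisfies \eqref{growth} and $f\colon X\to\R^d$ has $\lambda$-Lipschitz coordinates, then we get an equivariant map $\iota_f\colon X\to\ZZ$ by sending $x$ to the pair formed by its stabilizer and the function $g\mapsto f(gx)-f(x)$.

\begin{Lemma}
\label{linear system}
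Suppose that $G$ acts faithfully with linear growth on $X$, and let $H$ be an infinite finitely generated subgroup of $G$.
Then there is a $1$-dimensional harmonic system for $G$ such that $c(u,\cdot)\ne0$ in $L^2(\mu)$ for some $u\in H$.
\end{Lemma}

\begin{proof}
Let $S'$ be a generating set of $H$.
The orbits of $H$ have unbounded size, since $H$ has only finitely many subgroups of each finite index and acts faithfully.
Hence for every positive integer $R$ there is $o\in X$ such that $Ho\not\subseteq B(o,2R)$.
Choose an integer $L\in[R,2R)$ with $|B(o,L+1)\smallsetminus B(o,L)|\le2C$, and set $B=B(o,L)$.
Then $L\le|B|\le CL$.

Let $f\colon X\to[0,L]$ be the function that is $0$ at $o$, is $L$ outside $B$, and is harmonic on $B\smallsetminus\{o\}$.
Put $I=\Delta f(o)$.
Summation by parts gives
\[
\frac12\sum_{x\in X,\,s\in S}(f(sx)-f(x))^2=\sum_{x\in X}(L-f(x))\Delta f(x)=LI.
\]
By the Dirichlet principle, the left-hand side does not decrease if we replace $f$ by $\min(\dist(o,\cdot),L)$.
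Thus $LI\le|S||B|$ and $I\le C|S|$.
Now suppose that $f(sx)>f(x)$.
The set $U=\{y\mid f(y)\le f(x)\}$ contains $o$ and lies in $B$, so $\sum_{y\in U}\Delta f(y)=I$.
In this sum the edges inside $U$ cancel, and every edge leaving $U$ contributes a positive amount.
Therefore $f(sx)-f(x)\le I$, and $f$ is $\lambda$-Lipschitz for $\lambda=C|S|$.

Push the uniform measure on $B$ to $\ZZ$ by $\iota_f$, and let $\mu_0$ be a weak limit point of these measures as $R\to\infty$.
It is invariant, because $|sB\smallsetminus B|\le2C$ for $s\in S$.
The closed condition $\sum_s\Phi_z(s)=0$ holds $\mu_0$-almost everywhere, because it fails at no more than one point of $B$.
There is a path without repeated vertices that starts at $o$, uses steps from $S'$, and ends when it first leaves $B$.
Along it $f$ increases by $L$, and consequently
\[
\int\sum_{u\in S'}|\Phi_z(u)|\,d\mu_0(z)\ge 1/C.
\]
So we can choose an ergodic component $\mu$ of $\mu_0$ for which $c(g,z)=\Phi_z(g)$ satisfies (H2) and $c(u,\cdot)\neq0$ for some $u\in S'$.
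The set $\{z\mid\Phi_z\ne0\}$ is invariant, and so (H3) holds by ergodicity.
Finally, $X_z$ carries a non-constant harmonic function, so it is infinite, and (H4) holds with $\alpha=1$.
\end{proof}

In higher dimension we obtain the harmonic coordinates by orthogonal projection, as is customary in homogenization theory \cite{Koz}.

\begin{Lemma}
\label{cube system}
If a $G$-set $X$ has growth of degree at most $d$ and contains $d$-cubes, then $G$ has a $d$-dimensional harmonic system.
\end{Lemma}

\begin{proof}
We may take $\lambda$ to be an integer.
Let $\ZZ_R$ be the set of those $z\in\ZZ$ for which there is a $\lambda$-Lipschitz map $\gamma\colon\{0,\dots,R\}^d\to X_z$ with $\gamma(0)=o$ and $\Phi_z(\gamma(v))=v$ for all $v$.
These sets are closed and decrease with $R$.
Their intersection $Z_1$ satisfies the inequality in (H4) with $\alpha=(\lambda d)^{-d}$.

Let $\gamma_L\colon\{0,\dots,L\}^d\to X$ be $\lambda$-bi-Lipschitz.
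Extending each coordinate of $\gamma_L^{-1}$ to a $\lambda$-Lipschitz function, we obtain $f\colon X\to\R^d$.
Give $x\in X$ the weight
\[
\max\bigl(0,\,1-\dist(\gamma_L(0),x)/(2\lambda dL)\bigr).
\]
This is at least $1/2$ on the cube, and the total weight lies between $L^d/2$ and $C(2\lambda dL)^d$.
Translation by a generator changes the weights by $O(L^{d-1})$ in $\ell^1$-norm.
Hence, if we normalize the weights and push them to $\ZZ$ by $\iota_f$, any weak limit point $\mu_0$ as $L\to\infty$ is invariant.
Since $\iota_f(\gamma_L(v))\in\ZZ_R$ for $v\in\{0,\dots,L-R\}^d$, we have $\mu_0(\ZZ_R)\ge1/(2C(2\lambda d)^d)$ for all $R$.
Let $\mu$ be an ergodic component of $\mu_0$ with $\mu(Z_1)>0$.

In $L^2(S\times\ZZ)$, consider the closure of the space of functions $\psi(sz)-\psi(z)$ with $\psi$ bounded and measurable.
From each coordinate of $\Phi_z(s)$, subtract its orthogonal projection to this subspace.
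The result is a limit of functions $\Phi_z(g)-\psi_n(gz)+\psi_n(z)$, restricted to $g\in S$.
These functions satisfy the first two identities in (H2).
By the first identity they converge in $L^2(\mu)$ for every $g\in G$, and the limit $c(g,z)$ satisfies both identities.
Since $c(s,s^{-1}z)=-c(s^{-1},z)$, orthogonality gives
\[
0=\sum_{s\in S}\int c(s,z)(\psi(sz)-\psi(z))\,d\mu=-2\int\psi(z)\sum_{s\in S}c(s,z)\,d\mu
\]
for every bounded $\psi$.
This completes the proof of (H2).

The space of linear relations among the coordinates of $c(\cdot,z)$ is an invariant function of $z$, so it is almost everywhere constant.
Suppose that it contains a unit vector $p$.
Then for every $\varepsilon>0$ there is a bounded $\psi$ such that
\[
F(z)=\sum_{s\in S}|p\cdot\Phi_z(s)-\psi(sz)+\psi(z)|
\]
has integral less than $\varepsilon$.
Let $z\in Z_1$ and take $\gamma$ as in the definition of $\ZZ_R$.
The function $q(x)=p\cdot\Phi_z(x)-\psi(\bar x)$ on $X_z$ satisfies $|q(sx)-q(x)|\le F(\bar x)$.
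Choose $i$ with $|p_i|\ge1/d$.
Along each of the $(R+1)^{d-1}$ lines of the cube in direction $i$, the function $q\circ\gamma$ changes by at least $R/d-2\|\psi\|_\infty$.
The change in one step from $v$ is at most the sum of $F(\bar x)$ over $B(\gamma(v),\lambda)$.
As $\Phi_z(\gamma(v))=v$, no point lies in more than $(2\lambda^2+1)^d$ of these balls.
Therefore
\[
(R+1)^{d-1}(R/d-2\|\psi\|_\infty)\le(2\lambda^2+1)^d\sum_{x\in B_z(\lambda dR+\lambda)}F(\bar x).
\]
We integrate over $Z_1$ using Lemma \ref{averages}(i) below, whose proof needs only (H1) and the invariance of $\mu$.
Letting $R\to\infty$, we get $\mu(Z_1)/d\le(2\lambda^2+1)^dC(\lambda d)^d\varepsilon$.
This is false for small $\varepsilon$, and so (H3) holds.
\end{proof}

From now on we fix a $d$-dimensional harmonic system.
The next lemma compares points in one large ball with independent random points of $Z$.
Its first part is an instance of the mass transport principle.

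\begin{Lemma}
\label{averages}
The following statements hold.
\begin{enumerate}
\item If $F\ge0$ is measurable and $r\ge 1$, then $\int\sum_{x\in B_z(r)}F(\bar x)\,d\mu(z)\le Cr^d\int F\,d\mu$.
\item Let $\pi\colon Z\to\R^m$ be measurable, and let $A\subseteq(\R^m)^k$ be closed.
If $n_r(z)$ is the number of $\x\in B_z(r)^k$ with $(\pi(\bar x_1),\dots,\pi(\bar x_k))\in A$, then
\[
\limsup_{r\to\infty}\,r^{-kd}\int_{Z_1}n_r\,d\mu\le(2^{d+1}C)^k\,(\pi_*\mu)^k(A).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i)
We may assume that $r$ is an integer.
Put $e(g,z)=|gK_z\cap S^r|$, so that the sum in the statement equals $\sum_{g\in S^r}F(gz)/e(g,z)$.
We have $e(g,g^{-1}z)=|K_zg\cap S^r|=e(g^{-1},z)$.
By the invariance of $\mu$, the integral is therefore
\[
\int F(z)\sum_{g\in S^r}\frac1{e(g^{-1},z)}\,d\mu=\int F(z)\,|B_z(r)|\,d\mu\le Cr^d\int F\,d\mu.
\]

(ii)
Define
\[
M_rF(z)=r^{-d}\sum_{x\in X_z}\max\Bigl(0,1-\frac{|x|}{2r}\Bigr)F(\bar x).
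\]
By (i), the operators $M_r$ are uniformly bounded on $L^1(\mu)$.
If $F(z)=\psi(sz)-\psi(z)$ with $\psi$ bounded, then summation by parts gives $M_rF=O(1/r)$.
By ergodicity and the Hahn--Banach theorem, such functions span a dense subspace of the integrable functions of mean zero.
Hence $M_rF\to0$ in $L^1(\mu)$ whenever $\int F\,d\mu=0$.

On $Z_1$ we have $\alpha/2\le M_r1\le2^dC$.
For $z\in Z_1$, define a probability measure $\nu_{z,r}$ on $\R^m$ by $\int f\,d\nu_{z,r}=M_r(f\circ\pi)(z)/M_r1(z)$.
Apply the previous paragraph to a countable dense set of compactly supported continuous functions $f$.
It follows that every sequence of radii tending to infinity has a subsequence along which $\nu_{z,r}\to\pi_*\mu$ weakly for almost all $z\in Z_1$.
Along it $\limsup\nu_{z,r}^k(A)\le(\pi_*\mu)^k(A)$, because $A$ is closed.
Since $n_r(z)\le(2^{d+1}Cr^d)^k\nu_{z,r}^k(A)$, the result follows from Fatou's lemma.
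\end{proof}

Let $\HH$ be the space of harmonic functions $f\colon G\to\R$ with $f(1)=0$.
The group $G$ acts linearly on $\HH$ by $(uf)(g)=f(gu)-f(u)$.
The coordinates of $c(\cdot,z)$ span a $d$-dimensional subspace $V_z$ of $\HH$, and $V_{uz}=uV_z$.

\begin{Definition}
The harmonic system is \emph{degenerate} if $\HH$ has a finite-dimensional $G$-invariant subspace that meets $V_z$ non-trivially for almost all $z$.
\end{Definition}

\begin{Lemma}
\label{dichotomy}
If the system is not degenerate, then for every $k$ the sum $V_{z_1}+\dots+V_{z_k}$ is direct for $\mu^k$-almost all $(z_1,\dots,z_k)$.
\end{Lemma}

\begin{proof}
By Fubini's theorem, it suffices to show that each finite-dimensional subspace of $\HH$ meets almost every $V_z$ trivially.
Suppose not, and let $e\ge1$ be the largest integer for which there is a finite-dimensional $V$ such that
\[
A_V=\{z\mid\dim(V_z\cap V)\ge e\}
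\]
has positive measure.
Choose such a $V$ of the least possible dimension, and let $U$ and $U'$ be distinct translates of $V$.
By the choice of $e$, we have $\dim(V_z\cap(U+U'))\le e$ almost everywhere.
Thus $V_z\cap U=V_z\cap U'$ for almost all $z\in A_U\cap A_{U'}$.
Such a $z$ lies in $A_{U\cap U'}$, which is a null set by the choice of $V$.
So the sets $A_{uV}=uA_V$ of distinct translates are almost disjoint, and $V$ has only finitely many translates.
Their sum is finite-dimensional and invariant, and by ergodicity it meets almost every $V_z$ non-trivially.
This is a contradiction.
\end{proof}

\section{Some properties of orbits on tuples}
\label{sec:tuples}

The goal of this section is to prove that, in a non-degenerate system, the last point of a typical tuple can be moved to a set of positive density while the other points are kept under control.
We begin with the maximum principle.
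The argument is that of \cite{KT,Law}, with the coordinates of $\Z^m$ replaced by an arbitrary harmonic map.

\begin{Lemma}
\label{ABP}
Let $(Y_t)$ be a Markov chain on a countable set in which every state has finitely many successors, and let $\Psi$ be an $\R^m$-valued function with $\E_y\Psi(Y_1)=\Psi(y)$ for all states $y$.
Let $D$ be a finite set that the chain can leave from each of its states, and suppose that $|\Psi|\le R$ on the set $D^+$ formed by $D$ and its successors.
Let $\theta>0$, and let $A\subseteq D$ be such that
\[
\E_y|p\cdot(\Psi(Y_1)-\Psi(y))|\ge\theta|p|
\qquad
\text{for all $y\in A$ and $p\in\R^m$.}
\]
Then, from any starting state, the expected number of visits to $A$ before the first exit from $D$ is at most $4R|A|^{1/m}/\theta$.
\end{Lemma}

\begin{proof}
Let $u(y)$ be this expected number for the starting state $y$.
It is finite, it vanishes outside $D$, and $u(y)-\E_yu(Y_1)=1_A(y)$ on $D$.
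Let $M=\max u$, which we may assume to be positive, and let $|p|<M/(2R)$.
The maximum of $u-p\cdot\Psi$ on $D^+$ is at least $M-|p|R>|p|R$, so it is attained only in $D$.
If it is attained at $y$, then for the chain started at $y$ the random variable
\[
W_p=u(y)-u(Y_1)+p\cdot(\Psi(Y_1)-\Psi(y))
\]
is non-negative and has mean $1_A(y)$.
If $y\notin A$, it follows that the maximum is also attained at every successor of $y$.
Since the chain can leave $D$, the maximum must be attained at some point of $A$.

If the same point $y\in A$ serves for $p$ and $p'$, then $\theta|p-p'|\le\E_y|W_p-W_{p'}|\le2$.
Hence the open ball of radius $M/(2R)$ in $\R^m$ is covered by $|A|$ balls of radius $2/\theta$.
The result follows by comparing volumes.
\end{proof}

We will also need to know that the group elements we use do not scatter large sets.
Given $z\in Z$ and a positive integer $N$, define
\[
\tau(g)=N^{-d}\sum_{x\in X_z}\exp\Bigl(\frac{|gx|-2|x|}{N}\Bigr).
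\]
We say that $g$ is \emph{$\kappa$-tame}, with respect to $z$ and $N$, if $\tau(g)\le\kappa$ and $\tau(g^{-1})\le\kappa$.

\begin{Lemma}
\label{tame}
The function $\tau$ has the following properties.
\begin{enumerate}
\item An element $g$ sends at most $\tau(g)e^{2a-a'}N^d$ points of $B_z(aN)$ outside $B_z(a'N)$.
\item There is a constant $C_0$, depending only on $C$ and $d$, such that $\E\,\tau(g_t)\le C_0$ for all $t\le N^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is immediate from the definition.
For (ii), let $P$ be the Markov operator of the random walk on $\ell^2(X_z)$, which is a self-adjoint contraction.
Carne's formula \cite{Car} says that $P^t=\E\,T_{|\sigma_t|}(P)$, where $\sigma_t$ is the simple random walk on $\Z$ and the $T_j$ are the Chebyshev polynomials.
Since $T_j$ has degree $j$ and $\|T_j(P)\|\le1$, it follows that
\[
\langle P^t1_A,1_{A'}\rangle\le2\sqrt{|A||A'|}\,\exp\bigl(-\dist(A,A')^2/(2N^2)\bigr)
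\]
for $t\le N^2$ and all finite sets $A$ and $A'$.
Applying this to the annuli $\{x\mid iN\le|x|<(i+1)N\}$, we obtain
\[
\E\,\tau(g_t)\le2C\sum_{i,j\ge0}e^{j+1-2i}\,((i+1)(j+1))^{d/2}\,e^{-\max(0,|i-j|-1)^2/2},
\]
and this series converges.
\end{proof}

\begin{Definition}
A tuple $\x=(x_1,\dots,x_k)\in X_z^k$ is \emph{$(a',\kappa,\delta)$-free}, with respect to $N$, if there is a set $E$ of $\kappa$-tame elements of $G$ that all agree on $x_1,\dots,x_{k-1}$, and such that $|Ex_k\cap B_z(a'N)|\ge\delta N^d$.
\end{Definition}

\begin{Proposition}
\label{free}
Suppose that the system is not degenerate, and let $k\ge1$, $a\ge1$ and $\varepsilon>0$.
Then there are positive constants $a'$, $\kappa$ and $\delta$ such that, for all large $N$,
\[
\int_{Z_1}\bigl|\{\x\in B_z(aN)^k\mid\text{$\x$ is not $(a',\kappa,\delta)$-free}\}\bigr|\,d\mu(z)\le\varepsilon N^{kd}.
\]
\end{Proposition}

\begin{proof}
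For a positive integer $T$, call $(z_1,\dots,z_k)\in Z^k$ \emph{$T$-good} if
\[
\E\Bigl|\sum_{i=1}^kp_i\cdot c(g_T,z_i)\Bigr|>\frac1T
\]
for every unit vector $(p_1,\dots,p_k)\in\R^{kd}$.
The sum is a martingale in $T$ by (H2), so the left-hand side is non-decreasing in $T$.
If the sum of the $V_{z_i}$ is direct, then the $kd$ coordinate functions are linearly independent on some $S^{T_0}$, and for $T=T_0$ the left-hand side has a positive minimum on the unit sphere.
By Lemma \ref{dichotomy}, almost every tuple is therefore $T$-good for all large $T$.
So the measure $\beta(T)$ of the set of tuples that are not $T$-good tends to $0$.
Observe that failing to be $T$-good is a closed condition on the finitely many values $c(g,z_i)$ with $g\in S^T$.
We call $\y\in X_z^k$ $T$-good if $(\bar y_1,\dots,\bar y_k)$ is.

We will choose constants $\kappa$, $a'$, $T$ and $M$, in this order.
Let $n=\lfloor N^2/T\rfloor$ and $\rho(z)=\max_{g\in S^T}|c(g,z)|$, so that $\rho\in L^2(\mu)$.
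For $z\in Z_1$ and $\x\in B_z(aN)^k$, consider the Markov chain $Y_t=g_{tT}\x$ and the finite set
\[
D=\{\y\in S^{nT}\x\mid\text{$|h_z(y_i)-h_z(x_i)|\le MN$ and $\rho(\bar y_i)\le MN$ for all $i$}\}.
\]
We say that a time $t\in\{0,\dots,n-1\}$ is \emph{lost} if one of the following events occurs:
\begin{enumerate}
\item[(1)] $g_{tT}$ is not $\kappa$-tame;
\item[(2)] $Y_t\notin B_z(a'N)^k$;
\item[(3)] $Y_t\in B_z(a'N)^k$, but $Y_t$ is not $T$-good;
\item[(4)] $Y_{t'}\notin D$ for some $t'<n$.
\end{enumerate}
For fixed $t$, let $P_j$ be the probability of event ($j$), summed over $\x\in B_z(aN)^k$, integrated over $Z_1$, and divided by $N^{kd}$.

Since $g_{tT}$ and its inverse have the same distribution, Lemma \ref{tame} gives
\[
P_1\le(Ca^d)^k\,2C_0/\kappa
\qquad\text{and}\qquad
P_2\le k(Ca^d)^{k-1}C_0e^{2a-a'}.
\]
These bounds do not involve $T$, and we choose $\kappa$ and $a'\ge 1$ so that both are less than $\varepsilon/8$.
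Next, $g_{tT}$ permutes $X_z^k$, so the number of $\x$ for which (3) occurs is at most the number of tuples in $B_z(a'N)^k$ that are not $T$-good.
By Lemma \ref{averages}(ii),
\[
P_3\le(2^{d+1}C(a')^d)^k\beta(T)+o(1)
\]
as $N\to\infty$, uniformly in $t$.
We choose $T$ so that $P_3<\varepsilon/8$ for all large $N$.

Finally, for $\zeta\in Z$ let $q(\zeta)$ be the probability that $|c(g_{t'T},\zeta)|>MN$ or $\rho(g_{t'T}\zeta)>MN$ for some $t'<n$.
If $\zeta$ has distribution $\mu$ and is independent of the walk, then each $g_{t'T}\zeta$ has distribution $\mu$, and $c(g_{t'T},\zeta)$ is a martingale whose increments have $L^2$-norm at most $\|\rho\|_2$.
The inequalities of Doob and Chebyshev give $\int q\,d\mu\le2n\|\rho\|_2^2/(MN)^2\le2\|\rho\|_2^2/M^2$.
By \eqref{increment}, the probability of (4) is at most $\sum_iq(\bar x_i)$.
So Lemma \ref{averages}(i) yields
\[
P_4\le k(Ca^d)^k\,2\|\rho\|_2^2/M^2,
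\]
which is less than $\varepsilon/8$ for a suitable $M$.

Now we average over $t$ and apply Markov's inequality.
The number of tuples $\x$ for which the expected number of lost times exceeds $n/2$ has integral at most $\varepsilon N^{kd}$ over $Z_1$.
It remains to prove that every other tuple $\x$ is free.

Let $A$ be the set of $T$-good tuples in $D\cap B_z(a'N)^k$ that have the form $g\x$ with $g$ $\kappa$-tame.
At every time that is not lost, the chain is in $A$ and has not yet left $D$.
So the expected number of visits to $A$ before leaving $D$ is at least $n/2$, which is at least $N^2/(4T)$ for large $N$.
The chain can leave $D$ from every state, since it is irreducible on the infinite orbit $G\x$.
We apply Lemma \ref{ABP} to
\[
\Psi(\y)=(h_z(y_1)-h_z(x_1),\dots,h_z(y_k)-h_z(x_k)),
\]
with $m=kd$, $R=2kMN$ and $\theta=1/T$, and we get
\[
|A|\ge\Bigl(\frac{N}{32kMT^2}\Bigr)^{kd}.
\]
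There are at most $(C(a'N)^d)^{k-1}$ possibilities for the first $k-1$ components of an element of $A$.
Hence at least $\delta N^d$ elements of $A$ share these components, where $\delta=(32kMT^2)^{-kd}(C(a')^d)^{1-k}$.
This means that $\x$ is $(a',\kappa,\delta)$-free.
\end{proof}

\section{Laws and the growth of actions}
\label{sec:laws}

We can now show that a law forces degeneracy.
As in \cite{Abe}, we follow a point along a word and modify the value of one letter at a time.
Since only most tuples are free, we have to carry along a set of trajectories of positive density.

\begin{Proposition}
\label{lawless}
If a finitely generated group $G$ satisfies a law, then every harmonic system for $G$ is degenerate.
\end{Proposition}

\begin{proof}
Suppose that there is a non-degenerate system.
Write the law as a reduced word $w=\xi_\ell\cdots\xi_1$ in a free group $F$, where every $\xi_i$ is a free generator or the inverse of one.
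Given $z$, $N$ and $0\le j\le\ell$, we call $(x_0,\dots,x_j)\in B_z(aN)^{j+1}$ an \emph{$(a,\kappa)$-trajectory of length $j$} if there is a homomorphism $\varphi\colon F\to G$ that sends each free generator to a product of at most $2j$ $\kappa$-tame elements, and satisfies
\begin{equation}
\label{trajectory}
\varphi(\xi_i)x_{i-1}=x_i
\qquad
\text{for $1\le i\le j$.}
\end{equation}

We claim that for every $j\le\ell$ there are positive constants $a_j$, $\kappa_j$ and $\delta_j$ with the following property.
For all large $N$, the set of $z\in Z_1$ for which there are at least $\delta_jN^{(j+1)d}$ $(a_j,\kappa_j)$-trajectories of length $j$ has measure at least $2^{-j}\mu(Z_1)$.

For $j=0$ this is (H4), with $a_0=\kappa_0=1$.
Let $j\ge1$ and assume the claim for $j-1$.
Apply Proposition \ref{free} with $k=j$, $a=a_{j-1}$ and $\varepsilon=2^{-j-1}\mu(Z_1)\delta_{j-1}$, and let $a'$, $\kappa$, $\delta$ be the resulting constants.
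By Markov's inequality, for large $N$ there is a set of $z\in Z_1$ of measure at least $2^{-j}\mu(Z_1)$ for which at least $\delta_{j-1}N^{jd}/2$ of the $(a_{j-1},\kappa_{j-1})$-trajectories of length $j-1$ are $(a',\kappa,\delta)$-free.

Let $(x_0,\dots,x_{j-1})$ be one of these, with homomorphism $\varphi$ and with a set $E$ as in the definition of freeness.
Fix $u\in E$.
For $g\in E$, define $\varphi_g\colon F\to G$ by
\[
\varphi_g(\xi_j)=\varphi(\xi_j)u^{-1}g,
\]
leaving the images of the other free generators unchanged.
The element $u^{-1}g$ fixes $x_0,\dots,x_{j-2}$, and this implies that $\varphi_g$ still satisfies \eqref{trajectory} for $i<j$.
Indeed, if $\xi_i=\xi_j$, the equation prescribes the image of $x_{i-1}$ under $\varphi(\xi_j)$, and $i-1\le j-2$.
If $\xi_i=\xi_j^{-1}$, it prescribes the image of $x_i$, and $i\le j-2$ because $w$ is reduced.
The remaining equations are not affected.

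Thus the trajectory can be continued by any point of $vEx_{j-1}$, where $v=\varphi(\xi_j)u^{-1}$.
Put $\kappa_j=\max(\kappa_{j-1},\kappa)$.
Then $v$ is a product of at most $2j-1$ $\kappa_j$-tame elements, and $\varphi_g(\xi_j)$ is a product of at most $2j$.
We apply Lemma \ref{tame}(i) to the factors of $v$, one after the other.
This gives a constant $a_j\ge a_{j-1}$, independent of $N$, $z$ and the trajectory, such that $v$ sends at most $\delta N^d/2$ points of $B_z(a'N)$ outside $B_z(a_jN)$.
Hence there are at least $\delta N^d/2$ continuations inside $B_z(a_jN)$, and the claim holds with $\delta_j=\delta_{j-1}\delta/4$.

Since $w$ is a law, every trajectory of length $\ell$ has $x_\ell=x_0$.
So there are at most $(Ca_\ell^dN^d)^\ell$ of them, and this contradicts the claim when $N$ is large.
\end{proof}

We will combine this proposition with a standard consequence of the Tits alternative.

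\begin{Lemma}
\label{tits}
An infinite finitely generated subgroup of $\mathrm{GL}_m(\R)$ that satisfies a law has a subgroup of finite index that maps onto $\Z$.
\end{Lemma}

\begin{proof}
The group has no non-abelian free subgroups, so by \cite{Tit} it has a soluble subgroup of finite index.
In the derived series of this subgroup, the last term of finite index is finitely generated and has infinite abelianization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{cube system} and Proposition \ref{lawless}, the space $\HH$ has a non-zero finite-dimensional invariant subspace $V$.
The sum of $V$ and the constant functions is invariant under right translations, and so it affords a finite-dimensional representation of $G$.
If the image of this representation were finite, then every $f\in V$ would take finitely many values.
But a harmonic function that attains its maximum is constant, and this would give $V=0$.
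Thus the image is infinite and Lemma \ref{tits} applies.

A graph of bounded degree that is quasi-isometric to $\Z^d$ satisfies \eqref{growth}.
It also contains $d$-cubes, since a quasi-isometry is bi-Lipschitz on a sufficiently sparse sublattice.
This proves the last assertion.
\end{proof}

In dimension one, degeneracy gives more information.
Let $\pi$ be an orthogonal representation of $G$ on a finite-dimensional Euclidean space $U$.
A \emph{harmonic cocycle} for $\pi$ is a map $b\colon G\to U$ such that $b(gu)=b(g)+\pi(g)b(u)$ and $\sum_{s\in S}b(s)=0$.
It defines an affine action $v\mapsto\pi(g)v+b(g)$ of $G$ on $U$.

\begin{Lemma}
\label{fixed point}
If this affine action has a fixed point, then $b=0$.
\end{Lemma}

\begin{proof}
If $v$ is fixed then $b(s)=v-\pi(s)v$, so $v$ is the average of the vectors $\pi(s)v$ for $s\in S$.
They all have the same norm as $v$, and so they are all equal to $v$.
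\end{proof}

\begin{Proposition}
\label{cocycle}
Let $G$ be as in Theorem \ref{thmA}, and let $H$ be an infinite finitely generated subgroup of $G$.
Then some finite-dimensional orthogonal representation of $G$ has a harmonic cocycle that does not vanish on $H$.
\end{Proposition}

\begin{proof}
The system given by Lemma \ref{linear system} is degenerate by Proposition \ref{lawless}.
Since $\dim V_z=1$, almost all of the functions $c(\cdot,z)$ lie in one finite-dimensional space, say with basis $f_1,\dots,f_m$.
Thus $c(g,z)=\sum_i\psi_i(z)f_i(g)$ for some measurable functions $\psi_i$, and the span $U$ of the functions $c(g,\cdot)$ in $L^2(\mu)$ is finite-dimensional.
By (H2), $U$ is invariant under the orthogonal representation $(\pi(g)\psi)(z)=\psi(g^{-1}z)$, and $b(g)=c(g^{-1},\cdot)$ is a harmonic cocycle.
It does not vanish on $H$, by Lemma \ref{linear system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
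(i)
Apply Proposition \ref{cocycle} with $H=G$.
By Lemma \ref{fixed point} the affine action has no fixed point, so its image is infinite.
This image is a linear group, and we can use Lemma \ref{tits}.

(ii)
Finitely generated linear groups are residually finite, by Mal'cev's theorem.
Hence the finite residual of $G$ acts trivially in every finite-dimensional affine action, and all harmonic cocycles vanish on it.
By Proposition \ref{cocycle}, it has no infinite finitely generated subgroups.
\end{proof}

\section{Engel elements in groups acting with linear growth}
\label{sec:engel}

In this last section we apply Proposition \ref{cocycle} to the derived subgroup of a group generated by Engel elements.
We rely on two classical theorems.
By Gruenberg \cite{Gru}, the left Engel elements of a linear group over a field form its Hirsch--Plotkin radical.
By Baer \cite[12.3.7]{Rob}, in a group with the maximal condition the left Engel elements form the Fitting subgroup and the right Engel elements form the hypercentre.
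We also need the following well-known observations.

\begin{Lemma}
\label{milnor}
Let $G$ be a group.
\begin{enumerate}
\item If $[g,_nx]=1$, then $\langle g\rangle^{\langle x\rangle}$ is finitely generated.
\item If $G$ is generated by left Engel elements $x_1,\dots,x_m$, then $G'$ is finitely generated.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i)
Put $e_i=[g,_ix]$.
Since $e_i^x=e_ie_{i+1}$ and $e_n=1$, the subgroup $\langle e_0,\dots,e_{n-1}\rangle$ is equal to its conjugate by $x$.
So it coincides with $\langle g\rangle^{\langle x\rangle}$.

(ii)
Put $G_i=G'\langle x_1,\dots,x_i\rangle$, so that $G_m=G$ and $G_0=G'$.
Suppose that $G_i$ is finitely generated, where $i\ge 1$.
Then $G_i=\langle x_i,y_1,\dots,y_r\rangle$ for some $y_1,\dots,y_r\in G_{i-1}$.
The subgroup $\langle y_1,\dots,y_r\rangle^{\langle x_i\rangle}$ of $G_{i-1}$ is finitely generated by (i), and it is normal in $G_i$ with cyclic quotient.
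Hence $G_{i-1}$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(i)
For the first assertion we may assume that $G$ is generated by finitely many left Engel elements.
Suppose that $G'$ is infinite.
By Lemma \ref{milnor} and Proposition \ref{cocycle}, there is a finite-dimensional orthogonal representation $\pi$ with a harmonic cocycle $b$ that does not vanish on $G'$.
By projecting to a suitable summand, we may assume that $\pi$ is irreducible.
It is not trivial, since otherwise $b$ would be a homomorphism to an abelian group.

Let $\Gamma$ be the image of $G$ in the affine action.
It is a non-trivial linear group generated by finitely many left Engel elements, so it is nilpotent by Gruenberg's theorem.
Take a central element $\gamma\ne1$ of $\Gamma$.
It is not a translation, because its translation vector would be fixed by $\pi$.
The fixed space of the linear part of $\gamma$ is thus a proper invariant subspace, and so it is zero.
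Consequently $\gamma$ has a unique fixed point, which must be fixed by all of $\Gamma$.
Then $b=0$ by Lemma \ref{fixed point}, a contradiction.

Hence $G'$ is finite.
In particular $G$ satisfies the maximal condition, and it is nilpotent by Baer's theorem.
Returning to the general case, it follows that $\Lc(G)$ generates a locally nilpotent normal subgroup.
Since the Hirsch--Plotkin radical always consists of left Engel elements, it is equal to $\Lc(G)$.

(ii)
Let $x,y\in\Rc(G)$ and $g\in G$.
The inverse of a right Engel element is left Engel \cite[12.3.1]{Rob}, so $x$ and $y$ lie in the Hirsch--Plotkin radical by (i).
The subgroup $\langle x,y\rangle^{\langle g\rangle}$ is finitely generated by Lemma \ref{milnor}(i), and it is therefore nilpotent.
Thus $\langle x,y,g\rangle$ is polycyclic.
By Baer's theorem $x$ and $y$ lie in its hypercentre, and so $[x^{-1}y,_ng]=1$ for some $n$.
This shows that $x^{-1}y\in\Rc(G)$.
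\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Any finitely many elements of $G$ move points by a bounded distance along $\Z$, or along the orbits of the given homeomorphism.
So the defining action of $G$ is faithful and has linear growth.
Now (i) follows from Theorem \ref{thmC}.
Part (ii) follows from Theorem \ref{thmA}, since no subgroup of finite index of a periodic group, or of an infinite simple group, maps onto $\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe}
M.~Ab\'ert, \emph{Group laws and free subgroups in topological groups}, Bull. London Math. Soc. \textbf{37} (2005), 525--534.

\bibitem{Bar}
L.~Bartholdi, \emph{Algorithmic decidability of Engel's property for automaton groups}, in: Computer Science -- Theory and Applications, Springer, 2016, 29--40.

\bibitem{Car}
T.~K.~Carne, \emph{A transmutation formula for Markov chains}, Bull. Sci. Math. \textbf{109} (1985), 399--405.

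\bibitem{FNT}
G.~A.~Fern\'andez-Alcober, M.~Noce and G.~M.~Tracey, \emph{Engel elements in weakly branch groups}, arXiv:1910.07296.

\bibitem{Gru}
K.~W.~Gruenberg, \emph{The Engel structure of linear groups}, J. Algebra \textbf{3} (1966), 291--303.

\bibitem{JM}
K.~Juschenko and N.~Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. \textbf{178} (2013), 775--787.

\bibitem{Kle}
B.~Kleiner, \emph{A new proof of Gromov's theorem on groups of polynomial growth}, J. Amer. Math. Soc. \textbf{23} (2010), 815--829.

\bibitem{Koz}
S.~M.~Kozlov, \emph{The method of averaging and walks in inhomogeneous environments}, Russian Math. Surveys \textbf{40} (1985), no.~2, 73--145.

\bibitem{KT}
H.-J.~Kuo and N.~S.~Trudinger, \emph{Linear elliptic difference inequalities with random coefficients}, Math. Comp. \textbf{55} (1990), 37--53.

\bibitem{Law}
G.~F.~Lawler, \emph{Weak convergence of a random walk in a random environment}, Comm. Math. Phys. \textbf{87} (1982), 81--87.

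\bibitem{LBMB}
A.~Le Boudec and N.~Matte Bon, \emph{Growth of actions of solvable groups}, arXiv:2205.11924.

\bibitem{MB}
N.~Matte Bon, \emph{Topological full groups of minimal subshifts with subgroups of intermediate growth}, J. Mod. Dyn. \textbf{9} (2015), 67--80.

\bibitem{Nek}
V.~Nekrashevych, \emph{Palindromic subshifts and simple periodic groups of intermediate growth}, Ann. of Math. \textbf{187} (2018), 667--719.

\bibitem{Rob}
D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{STT}
P.~Shumyatsky, A.~Tortora and M.~Tota, \emph{Engel groups with an identity}, arXiv:1805.12411.

\bibitem{Soz}
A.~I.~Sozutov, \emph{Two observations on groups with Engel elements}, Siberian Math. J. \textbf{60} (2019), 1099--1100.

\bibitem{Tit}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Wil}
J.~S.~Wilson, \emph{Two-generator conditions for residually finite groups}, Bull. London Math. Soc. \textbf{23} (1991), 239--248.

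\bibitem{Zel}
E.~Zelmanov, \emph{Lie algebras and torsion groups with identity}, J. Comb. Algebra \textbf{1} (2017), 289--340.

\end{thebibliography}

\end{document}
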